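# The vanishing thermal conductivity limit in nonlinear acoustics: large data, sharp rates and a boundary layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher and Thalhammer proved that small solutions of the Blackstock–Crighton and Brunnhuber–Jordan equations converge weakly\*, on bounded time intervals, to solutions of the Kuznetsov or Westervelt equation as the thermal conductivity $a$ tends to zero. With the same regularity of the data, we remove the smallness assumption and prove uniqueness and norm convergence in a stronger space. For small data the convergence is uniform on $[0,\infty)$. The rate is $a$ for the Westervelt nonlinearity and $a^{1/4}$ for the Kuznetsov nonlinearity, and both rates are optimal. The loss in the second case comes from a boundary layer, which we compute.

## 1. Introduction and results

### The problem

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded domain with $C^3$ boundary $\Gamma$ and outer normal $\nu$. Let $A=-\Delta$ be the Dirichlet Laplacian on $H=L^2(\Omega)$, and let $\|\cdot\|$ be the norm of $H$. The associated Hilbert scale $V_s$ has norms $|u|_s=\|A^{s/2}u\|$. Thus
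$$V_1=H^1_0,\qquad V_2=H^2\cap H^1_0,\qquad V_3=\{u\in H^3:\ u,\Delta u\in H_0^1\}.$$
We write $L^pX$ and $H^jX$ for $L^p(0,T;X)$ and $H^j(0,T;X)$.

Fix $b,c,k>0$ and $\ell,\kappa\ge0$, and put
$$L_\varepsilon=\partial_t^2+(b+\kappa\varepsilon)A\partial_t+c^2A,\qquad Q(\psi)=\tfrac k2\psi_t^2+\ell|\nabla\psi|^2,\qquad N(\psi)=\partial_tQ(\psi).$$
We study the limit $\varepsilon\to0$ in
$$(\partial_t+\varepsilon A)L_\varepsilon\psi+\partial_tN(\psi)=0,\qquad(\psi,\psi_t,\psi_{tt})(0)=(\psi_0,\psi_1,\psi_2).\tag{1.1}$$

This covers all four models in the main theorem of [KT], where $b,c^2,k,\ell$ are called $\beta_1^{(0)},\beta_3,\beta_5,\beta_6$. Let $\beta$ be the parameter of nonlinearity. The Brunnhuber–Jordan models have $\varepsilon=(1+\beta)a$ and $\kappa=0$. The Blackstock–Crighton models have $\varepsilon=a$ and $\kappa=\beta$.

As in [KT], we always assume
$$\psi_0,\psi_1\in V_3,\qquad\psi_2\in V_1.\tag{1.2}$$
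Set
$$F_0=(1+k\psi_1)\psi_2+bA\psi_1+c^2A\psi_0+2\ell\nabla\psi_0\cdot\nabla\psi_1.$$
The data are *consistent* if $F_0=0$. The limit problem is
$$L_0\phi+N(\phi)=F_0,\qquad(\phi,\phi_t)(0)=(\psi_0,\psi_1).\tag{1.3}$$
For consistent data this is the Kuznetsov equation if $\ell>0$, and the Westervelt equation if $\ell=0$.

A *solution* of (1.1) on $(0,T)$ is a function $\psi$ that belongs to $H^2(0,T';V_2)$ for every finite $T'\le T$, has $(\psi,\psi_t)(0)=(\psi_0,\psi_1)$, and satisfies the time-integrated equation used in [KT]:
$$L_\varepsilon\psi+N(\psi)+\varepsilon A\int_0^tL_\varepsilon\psi\,ds=F_0+\kappa\varepsilon A\psi_1\quad\text{in }V_{-2}.\tag{1.4}$$

### Previous results

Kaltenbacher and Thalhammer [KT] assume $T<\infty$, (1.2), consistency, and a smallness condition that depends on $T$. They construct solutions $\psi^\varepsilon$ with $k|\psi_t^\varepsilon|\le\frac12$ and prove
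$$\psi^\varepsilon\overset{*}{\rightharpoonup}\phi\quad\text{in }X_0=H^2(0,T;V_2)\cap W^{2,\infty}(0,T;V_1).$$
They obtain no rate, and uniqueness only for smoother data. To my knowledge this is still the best result on the nonlinear limit. It is the result quoted in the recent survey [K].

For the *linear* model on $\mathbb R^n$, Chen, Ikehata and Palmieri [CIP] proved convergence at rate $a^{1/2}$ in $L^\infty([0,\infty)\times\mathbb R^n)$ for $n\ge2$. They also obtained a second-order expansion with remainder $a^{3/2}$.

Small-data global existence is known for fixed $a>0$ [BK, B, BM] and for the limit equations [MU, MW, BW].

### New results

For $0<T\le\infty$, let $E=E(0,T)$ be the Banach space with norm
$$\|u\|_E=\|u\|_{L^\infty V_2}+\|u_t\|_{L^\infty V_2}+\|u_{tt}\|_{L^\infty V_1}+\|u_t\|_{L^2V_2}+\|u_{tt}\|_{L^2V_2}+\|u_{ttt}\|_{L^2H}.$$
For finite $T$ we have $E=H^2V_2\cap H^3H\hookrightarrow X_0$. For $0\le r\le2$, let $E_r$ be the space with norm $\|u\|_{E_r}=\|A^{r/2-1}u\|_E$. It embeds in $W^{1,\infty}(0,T;V_r)$, and $E_2=E$.

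Call a solution $\phi$ of (1.3) *regular* on $(0,T)$ if $\phi\in E$ and
$$\alpha_0:=\inf_{(0,T)\times\Omega}(1+k\phi_t)>0.$$
Then $\phi_{tt}(0)=\psi_2$. The following facts are of a known type. We prove them in Section 3 to show the scope of the theorems.

**Proposition.**

(a) If $\min(1+k\psi_1)>0$, then (1.3) has a regular solution for some $T>0$.

(b) If $F_0=0$ and $|\psi_0|_2+|\psi_1|_2+|\psi_2|_1$ is small enough, then (1.3) has a regular solution with $T=\infty$.

(c) If $T<\infty$, every solution $\phi\in H^2V_2$ of (1.3) with $\inf(1+k\phi_t)>0$ is regular.

Put
$$\eta=\begin{cases}\varepsilon,&\ell=0,\\ \varepsilon^{1/4},&\ell>0,\end{cases}\qquad\qquad p(r)=\min\Big\{1,\frac{5-2r}4\Big\}.$$

**Theorem 1 (convergence without smallness).** Let $F_0=0$ and $0<T\le\infty$, and let $\phi$ be any regular solution of (1.3) on $(0,T)$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, problem (1.1) has exactly one solution $\psi^\varepsilon$ on $(0,T)$. It belongs to $E$, satisfies $1+k\psi^\varepsilon_t\ge\alpha_0/2$, and obeys
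$$\|\psi^\varepsilon-\phi\|_E\le C\eta,\tag{1.5}$$
$$\|\psi^\varepsilon-\phi\|_{E_r}\le C_r\,\varepsilon^{p(r)}\qquad(0\le r\le2,\ r\ne\tfrac12).\tag{1.6}$$

By part (c) of the Proposition, the limit obtained in [KT] is regular. By uniqueness, the solutions of [KT] coincide with ours for small $\varepsilon$. So Theorem 1 contains the main theorem of [KT]. For the Kuznetsov equation it gives the rates $a$, $a^{3/4}$ and $a^{1/4}$ in the spatial norms $L^2$, $H^1$ and $H^2$.

To describe the boundary layer, define
$$Kf(t)=\frac1b\int_0^te^{-c^2(t-s)/b}f(s)\,ds,\qquad Pg(t,y,\xi)=\int_0^t\frac{\xi\,e^{-\xi^2/4s}}{2\sqrt\pi\,s^{3/2}}\,g(t-s,y)\,ds.$$
The function $Pg$ lives on $\Sigma=(0,T)\times\Gamma\times(0,\infty)$. It solves $U_t=U_{\xi\xi}$ with zero initial value and boundary value $g$.

Fix a collar of $\Gamma$ of small width $s_0$. For $U\in L^2(\Sigma)$ put
$$U^{[\varepsilon]}(t,y-s\nu(y))=U(t,y,s/\sqrt\varepsilon)\qquad(y\in\Gamma,\ 0<s<s_0),$$
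and $U^{[\varepsilon]}=0$ outside the collar.

**Theorem 2 (asymptotics and optimality).** In Theorem 1 let $T<\infty$, and put $w^\varepsilon=\psi^\varepsilon-\phi$.

(a) There is $\chi\in E_0$, independent of $\varepsilon$, with $\|w^\varepsilon-\varepsilon\chi\|_{E_0}\le C\varepsilon\eta$. If $\phi\ne0$, then $\chi\neq0$.

(b) Let $h=K\big(\ell\,\partial_t(\partial_\nu\phi)^2\big)$ on $(0,T)\times\Gamma$. For $j=0,1,2$,
$$\big\|\partial_t^jAw^\varepsilon-(P\partial_t^jh)^{[\varepsilon]}\big\|_{L^2H}=o(\varepsilon^{1/4}),\qquad\varepsilon^{-1/4}\|\partial_t^jw^\varepsilon\|_{L^2V_2}\to\|P\partial_t^jh\|_{L^2(\Sigma)}.$$

(c) If $\ell>0$ and $\partial_\nu\phi_t\not\equiv0$ on $(0,T)\times\Gamma$, then
$$\liminf_{\varepsilon\to0}\varepsilon^{-p(r)}\|w^\varepsilon\|_{L^2V_r}>0\qquad(0\le r\le2).$$

So the Westervelt rate is exact for every nonzero solution. The Kuznetsov rates are exact whenever $\partial_\nu\psi_1\not\equiv0$. An example of such consistent data is
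$$\psi_0=0,\qquad \psi_1=se_1,\qquad \psi_2=-bA\psi_1/(1+k\psi_1),$$
where $e_1>0$ is the first eigenfunction and $s>0$ is arbitrary.

The last result drops consistency and allows a linear part that does not factorise.

**Theorem 3.** Let $T<\infty$ and $|\gamma|<c^2$. Let $F_0$ be arbitrary, and let $\phi$ be a regular solution of (1.3). Add $\gamma\varepsilon A^2\psi$ to the right side of (1.1), and its time integral to that of (1.4). For small $\varepsilon$ the resulting problem has exactly one solution $\psi^\varepsilon$, and $\|\psi^\varepsilon-\phi\|_E\le C\varepsilon^{1/4}$.

In particular, consistency is necessary for convergence to the unforced equation. The choice $\varepsilon=(1+\beta)a$, $\kappa=0$, $\gamma=c^2\beta/(1+\beta)$ gives the original Brunnhuber–Jordan equation discussed in [KT, §2.1].

Throughout, $\varepsilon\le1$. Constants, including $\varepsilon_0$, may depend on $\Omega$, $T$, the fixed coefficients, the data and $\phi$, but never on $\varepsilon$. We claim no uniformity as $b\to0$.

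### Method

The splitting of (1.1) into a heat operator and a damped wave operator was used for fixed $\varepsilon$ in [BK]. Linearisation with maximal regularity was applied to Kuznetsov's equation in [MW]. Boundary layer correctors are classical [L].

The main new step is Lemma 2. After the heat operator is inverted, (1.1) differs from (1.3) by a map that is small *in norm, with no loss of derivatives*, even for large solutions. The term $\psi_t^2$ vanishes on $\Gamma$ and contributes $O(\varepsilon)$. The term $|\nabla\psi|^2$ need not vanish there and contributes $O(\varepsilon^{1/4})$.

## 2. Basic estimates

Let $Y$ and $Y_r$ be the spaces with norms
$$\|f\|_Y=\|f\|_{L^\infty H}+\|f_t\|_{L^2H},\qquad\|f\|_{Y_r}=\|A^{r/2-1}f\|_Y.$$
A ring denotes zero initial values: $f(0)=0$ in $\mathring Y_r$, and $u(0)=u_t(0)=u_{tt}(0)=0$ in $\mathring E_r$.

Write $N(\psi)=B(\psi,\psi)$, where $B=B_1+B_2$ and
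$$B_1(u,v)=\tfrac k2\partial_t(u_tv_t),\qquad B_2(u,v)=\ell\,\partial_t(\nabla u\cdot\nabla v).$$

### Products

Since $d\le3$, multiplication by an $H^2$ function is bounded on $H$ and on $V_2$, and by duality on $V_{-2}$. For $u,v,\zeta\in V_2$, the inequalities of Agmon and Sobolev and an integration by parts give
$$\|u\|_{L^\infty}+\|\nabla u\|_{L^3}\le C|u|_1^{1/2}|u|_2^{1/2}\le C\|u\|^{1/4}|u|_2^{3/4},\tag{2.1}$$
$$\|\nabla v\cdot\nabla u\|\le C|v|_2|u|_1^{1/2}|u|_2^{1/2},\tag{2.2}$$
$$|(\nabla v\cdot\nabla u,\zeta)|=|(u,\nabla v\cdot\nabla\zeta+\zeta\Delta v)|\le C|v|_2\|u\|\,|\zeta|_1^{1/2}|\zeta|_2^{1/2}.\tag{2.3}$$
Consequently, for $r\in\{0,2\}$,
$$|fu|_{r-2}\le C\|f\|_{H^2}|u|_{r-2},\qquad|fu|_{r-2}\le C\|f\|\,|u|_r,\qquad|\nabla v\cdot\nabla u|_{r-2}\le C|v|_2|u|_r.\tag{2.4}$$

Apply (2.4) to each term of $B(u,v)$ and of
$$\partial_tB(u,v)=\tfrac k2(u_{ttt}v_t+2u_{tt}v_{tt}+u_tv_{ttt})+\ell(\nabla u_{tt}\cdot\nabla v+2\nabla u_t\cdot\nabla v_t+\nabla u\cdot\nabla v_{tt}).$$
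With a constant independent of the time interval, this yields
$$\|B(u,v)\|_{Y_r}\le C\|u\|_E\|v\|_{E_r}\qquad(u,v\in E,\ r\in\{0,2\}).\tag{2.5}$$
If $v\in\mathring E$, then $B_1(u,v)$ and $B_2(u,v)$ vanish at $t=0$.

### A spectral tail estimate

Let $W=W^{1,3/2}(\Omega)$. Since $H^1\hookrightarrow L^6$,
$$\|\nabla u\cdot\nabla v\|_W\le C|u|_2|v|_2.\tag{2.6}$$
Since $W\hookrightarrow L^3$, we have $\|n^2\|_{W^{1,1}}\le C\|n\|_W^2$. Apply the $W^{1,1}$ trace inequality on $\Gamma$ and on the surfaces parallel to it. With $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<\delta\}$, we get
$$\|n\|_{L^2(\Gamma)}\le C\|n\|_W,\qquad\|n\|_{L^2(\Omega_\delta)}\le C\delta^{1/2}\|n\|_W.\tag{2.7}$$

Let $\lambda_0$ be the least eigenvalue of $A$. Put $\lambda_j=4^j\lambda_0$, and define the spectral projections
$$\Pi^\lambda=\mathbf 1_{[\lambda,\infty)}(A),\qquad\Pi_j=\mathbf 1_{[\lambda_j,\lambda_{j+1})}(A).$$

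**Lemma 1.** For $n\in W$ and $\lambda\ge\lambda_0$, we have $\|\Pi^\lambda n\|\le C\lambda^{-1/4}\|n\|_W$.

*Proof.* Let $\|n\|_W=1$ and $\delta=\lambda^{-1/2}$. Extend $n$ to an element of $W^{1,3/2}(\mathbb R^d)\hookrightarrow H^{1/2}(\mathbb R^d)$. Let $n_\delta$ be its Fourier truncation to frequencies at most $1/\delta$. Then
$$\|n-n_\delta\|\le C\delta^{1/2},\qquad\|\nabla n_\delta\|\le C\delta^{-1/2}.$$
By (2.7), also $\|n_\delta\|_{L^2(\Omega_\delta)}\le C\delta^{1/2}$.

Hence $v=\min\{1,\operatorname{dist}(\cdot,\Gamma)/\delta\}\,n_\delta\in V_1$ satisfies $\|n-v\|\le C\delta^{1/2}$ and $|v|_1\le C\delta^{-1/2}$. The claim follows from $\|\Pi^\lambda n\|\le\|n-v\|+\lambda^{-1/2}|v|_1$. ∎

### The heat operator

Define
$$S_\varepsilon n(t)=\int_0^te^{-\varepsilon(t-s)A}n(s)\,ds,\qquad R_\varepsilon=\varepsilon AS_\varepsilon.$$
Then $\partial_tS_\varepsilon=1-R_\varepsilon$. Square the equation $v_t+\varepsilon Av=n$ for $v=S_\varepsilon n$ and integrate. This gives
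$$\|R_\varepsilon n\|_{L^2H}^2+\|(1-R_\varepsilon)n\|_{L^2H}^2\le\|n\|^2_{L^2H}.\tag{2.8}$$
If $n$ is locally $H^1$ in time with values in $H$, then $\partial_tS_\varepsilon n=S_\varepsilon n_t+e^{-\varepsilon tA}n(0)$. Therefore
$$R_\varepsilon n=n-S_\varepsilon n_t-e^{-\varepsilon tA}n(0),\tag{2.9}$$
$$\partial_tR_\varepsilon n=\varepsilon A(1-R_\varepsilon)n=R_\varepsilon n_t+\varepsilon Ae^{-\varepsilon tA}n(0).\tag{2.10}$$
The spectral theorem gives
$$\|\varepsilon Ae^{-\varepsilon tA}v\|^2_{L^2(0,\infty;H)}=\tfrac\varepsilon2|v|_1^2.\tag{2.11}$$

Let $J=J(\varepsilon)$ be the least index $j\ge0$ with $\lambda_j\ge1/\varepsilon$.

**Lemma 2.** Let $0<T\le\infty$.

(a) For $u,v\in E$, we have $\|R_\varepsilon B_1(u,v)\|_Y\le C\varepsilon\|u\|_E\|v\|_E$.

(b) Suppose that $n=q_t$ and
$$M:=\|q\|_{L^\infty W}+\|n\|_{L^\infty W}+\|n\|_{H^1W}+|n(0)|_1<\infty.$$
Then
$$\|\Pi_jR_\varepsilon n\|_Y\le CM\varepsilon\lambda_j^{3/4},\qquad\|\Pi^{\lambda_J}R_\varepsilon n\|_Y\le CM\varepsilon^{1/4}.\tag{2.12}$$
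In particular, $\|R_\varepsilon n\|_Y\le CM\varepsilon^{1/4}$.

All the functions estimated here belong to $\mathring Y$.

*Proof.* They vanish at $t=0$ by (2.9).

(a) The space $V_2$ is an algebra. So $n=\frac k2(u_{tt}v_t+u_tv_{tt})$ has norm at most $C\|u\|_E\|v\|_E$ in both $L^1V_2$ and $L^2V_2$. Now use $R_\varepsilon n=\varepsilon S_\varepsilon An$, $\partial_tR_\varepsilon n=\varepsilon(1-R_\varepsilon)An$, and (2.8).

(b) The kernel of $R_\varepsilon\Pi_j$ has operator norm at most $4\varepsilon\lambda_je^{-\varepsilon\lambda_jt}$. Hence $R_\varepsilon\Pi_j$ has norm at most $4$ on $L^\infty H$. Applying (2.10) to $q$ and to $n$ gives
$$R_\varepsilon n=\varepsilon A\big((1-R_\varepsilon)q-e^{-\varepsilon tA}q(0)\big),\qquad\partial_tR_\varepsilon n=\varepsilon A(1-R_\varepsilon)n.$$
Thus
$$\|\Pi_jR_\varepsilon n\|_Y\le C\varepsilon\lambda_j\big(\|\Pi_jq\|_{L^\infty H}+\|\Pi_jn\|_{L^2H}\big),$$
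and Lemma 1 gives the first bound.

On the range of $\Pi=\Pi^{\lambda_J}$ we have $\|e^{-\varepsilon tA}\|\le e^{-t}$. Hence (2.8)–(2.11) give
$$\|\Pi R_\varepsilon n\|_Y\le2\|\Pi n\|_{L^\infty H}+2\|\Pi n_t\|_{L^2H}+\varepsilon^{1/2}|n(0)|_1.$$
Lemma 1 gives the second bound. The last assertion follows because $\sum_{j<J}\lambda_j^{3/4}\le C\varepsilon^{-3/4}$. ∎

By (2.6), part (b) applies to $n=B_2(u,v)$ whenever $u,v\in E$ and $n(0)\in V_1$. In that case $M\le C\|u\|_E\|v\|_E+|n(0)|_1$.

## 3. The linearised limit equation

**Lemma 3.** Let $0<T\le\infty$, and let $\phi\in E$ satisfy $\inf(1+k\phi_t)>0$. If $T=\infty$, assume also that $|\phi(t)|_2\to0$ as $t\to\infty$. Then
$$\mathcal L_\phi=L_0+2B(\phi,\cdot)$$
is an isomorphism from $\mathring E$ onto $\mathring Y$, and
$$\|w\|_{E_r}\le C\|\mathcal L_\phi w\|_{Y_r}\qquad(w\in\mathring E,\ r\in\{0,2\}).\tag{3.1}$$

*Proof.* **Step 1: the estimate for finite $T$.** Put $f=\mathcal L_\phi w$, $u=w_{tt}$ and $\alpha=1+k\phi_t$. The function $\alpha$ is bounded above and below by positive constants, and $1/\alpha$ is bounded in $H^2(\Omega)$ uniformly in $t$. Differentiating in time gives
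$$\alpha u_t+bAu+2k\phi_{tt}u+2\ell\nabla\phi\cdot\nabla u=f_t-g,\qquad u(0)=0,\tag{3.2}$$
where
$$g=c^2Aw_t+k\phi_{ttt}w_t+2\ell(\nabla\phi_{tt}\cdot\nabla w+2\nabla\phi_t\cdot\nabla w_t).$$
Let
$$\omega=1+\|\phi_{ttt}\|+|\phi_{tt}|_2\in L^2(0,T),\qquad Z(t)=\int_0^t|u|_r^2\,ds.$$
Since $w(0)=w_t(0)=0$, (2.4) gives $|g|_{r-2}\le C\omega Z^{1/2}$.

If $r=2$, put $\zeta=u$, test (3.2) with $Au/\alpha$, and use (2.2).

If $r=0$, put $\zeta=A^{-1}(\alpha u)$ and test with $\zeta$. Here
$$\alpha u_t=A\zeta_t-k\phi_{tt}u,\qquad(Au,\zeta)=(u,\alpha u),\qquad|\zeta|_2\le C\|u\|,$$
and we use (2.3) for the gradient term.

In both cases we obtain, for some $\mu>0$,
$$\tfrac12\tfrac d{dt}|\zeta|_1^2+\mu|u|_r^2\le C|u|_r\Big(|f_t|_{r-2}+\omega Z^{1/2}+\omega|\zeta|_1+|\zeta|_1^{1/2}|u|_r^{1/2}\Big).$$
By Young's inequality,
$$\tfrac d{dt}\big(|\zeta|_1^2+\mu Z\big)\le C|f_t|_{r-2}^2+C\omega^2\big(|\zeta|_1^2+\mu Z\big).$$
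Gronwall's lemma yields $\|u\|_{L^2V_r}\le C\|f\|_{Y_r}$. Solving (3.2) for $u_t$ and using (2.4) gives the same bound for $\|u_t\|_{L^2V_{r-2}}$. Finally,
$$\|u\|_{L^\infty V_{r-1}}^2\le2\|u\|_{L^2V_r}\|u_t\|_{L^2V_{r-2}},$$
and $w_t$, $w$ are obtained by integrating $u$. This proves (3.1).

**Step 2: surjectivity for finite $T$.** The operators $\mathcal L_{\theta\phi}:\mathring E\to\mathring Y$, $0\le\theta\le1$, are bounded by (2.5). They satisfy (3.1) uniformly in $\theta$.

The range of $\mathcal L_0=L_0$ is closed. It contains every $f\in\mathring Y$ with values in a finite sum of eigenspaces, and these are dense. So $L_0$ is onto. By the method of continuity, so is $\mathcal L_\phi$.

**Step 3: $T=\infty$.** On any finite interval $I=(t_0,t_1)$ we claim that, with $C$ independent of $I$,
$$\|w\|_{E_r(I)}\le C\big(\|L_0w\|_{Y_r(I)}+|w(t_0)|_r+|w_t(t_0)|_r+|w_{tt}(t_0)|_{r-1}\big).\tag{3.3}$$
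Since $A$ commutes with $L_0$, it suffices to take $r=2$. Put $F=L_0w$ and $v=w_t$. Testing $L_0v=F_t$ with $Av_t+\delta Av$ gives
$$\tfrac d{dt}\Big[\tfrac12|v_t|_1^2+\tfrac{c^2+\delta b}2|v|_2^2+\delta(v_t,Av)\Big]+b|v_t|_2^2-\delta|v_t|_1^2+\delta c^2|v|_2^2=(F_t,Av_t+\delta Av).$$
For small $\delta>0$, this bounds $v$ in $L^\infty V_2\cap L^2V_2$ and $v_t$ in $L^\infty V_1\cap L^2V_2$. The equations $L_0v=F_t$ and $L_0w=F$ then bound $v_{tt}$ in $L^2H$ and $Aw$ in $L^\infty H$. This proves (3.3).

The functions $|\phi_t|_2^2$ and $|\phi_{tt}|_1^2$ belong to $W^{1,1}(0,\infty)$, so they tend to zero. Together with the hypothesis, this gives $\|\phi\|_{E(t_0,\infty)}\to0$ as $t_0\to\infty$.

Fix $t_0$ large and insert $L_0w=f-2B(\phi,w)$ in (3.3). By (2.5), the term $B(\phi,w)$ can be absorbed. Step 1 bounds the values at $t_0$. Thus (3.1) holds on $(0,t_1)$ uniformly in $t_1>t_0$. The solutions given by Step 2 agree on common intervals, and we let $t_1\to\infty$. ∎

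The decay hypothesis is automatic for a regular solution on $(0,\infty)$ with $F_0=0$. Indeed, $|\phi_t|_2+|\phi_{tt}|_1\to0$ as above, so
$$c^2A\phi=-\phi_{tt}-bA\phi_t-N(\phi)\to0\quad\text{in }H.$$

**Proof of the Proposition.** Let $v$ be the function
$$\psi_0+t\psi_1+\int_0^t(t-s)e^{-sA}\psi_2\,ds$$
multiplied by a smooth, compactly supported time cutoff equal to $1$ near $0$. Then $v$ has the three prescribed initial values, and $\|v\|_{E(0,\infty)}\le C\delta$ with $\delta=|\psi_0|_2+|\psi_1|_2+|\psi_2|_1$.

(a) Choose $T_0$ such that $1+kv_t>0$ on $[0,T_0]\times\overline\Omega$. The function $f=F_0-L_0v-N(v)$ belongs to $\mathring Y(0,T_0)$. Its truncation $f_\tau(t)=f(\min\{t,\tau\})$ tends to $0$ in that space as $\tau\to0$. By Lemma 3 and the inverse function theorem, the equation $\mathcal L_vw+B(w,w)=f_\tau$ has a small solution $w\in\mathring E$ for small $\tau$. Then $v+w$ is a regular solution on $(0,\tau)$.

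(b) By Lemma 3 with $\phi=0$ and (2.5), the map $w\mapsto-L_0^{-1}\big(L_0v+N(v+w)\big)$ is a contraction of a ball of radius $C\delta$ in $\mathring E(0,\infty)$ when $\delta$ is small. Its fixed point gives a solution $\phi=v+w$ with $k|\phi_t|\le C\delta\le\frac12$.

(c) We have
$$\phi_{tt}=(1+k\phi_t)^{-1}\big(F_0-bA\phi_t-c^2A\phi-2\ell\nabla\phi\cdot\nabla\phi_t\big).$$
The first factor lies in $H^1(0,T;C(\overline\Omega))$ and the second in $H^1H$. So $\phi\in H^3H$. ∎

## 4. Proof of Theorem 1

### Reformulation

Equation (1.4) is a heat equation for $\int_0^tL_\varepsilon\psi\,ds$. It is therefore equivalent to
$$L_\varepsilon\psi=(1-R_\varepsilon)\big(F_0+\kappa\varepsilon A\psi_1-N(\psi)\big).$$
For time-independent $v$ we have $(1-R_\varepsilon)v=e^{-\varepsilon tA}v$. So (1.4) is equivalent to
$$L_0\psi+N(\psi)=e^{-\varepsilon tA}F_0+\rho_\varepsilon(\psi),\tag{4.1}$$
where
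$$\rho_\varepsilon(\psi)=R_\varepsilon N(\psi)+\kappa\varepsilon\big(e^{-\varepsilon tA}A\psi_1-A\psi_t\big).$$
Now let $F_0=0$, $\mathcal L=\mathcal L_\phi$, and $\psi=\phi+w$ with $w\in\mathring E$. Then (4.1) reads
$$\mathcal Lw+B(w,w)=\rho_\varepsilon(\phi+w).\tag{4.2}$$

### Existence and (1.5)

Consistency and (1.2) give
$$B_2(\psi,\psi)(0)=-(1+k\psi_1)\psi_2-bA\psi_1-c^2A\psi_0\in V_1.\tag{4.3}$$
By (2.11), $e^{-\varepsilon tA}A\psi_1$ is bounded in $Y$. Lemma 2 therefore shows that $\rho_\varepsilon(\phi+w)\in\mathring Y$ and $\|\rho_\varepsilon(\phi)\|_Y\le C\eta$.

For $w,\tilde w$ in the unit ball of $\mathring E$,
$$\rho_\varepsilon(\phi+w)-\rho_\varepsilon(\phi+\tilde w)=R_\varepsilon B(2\phi+w+\tilde w,\,w-\tilde w)-\kappa\varepsilon A(w-\tilde w)_t.$$
The $B_2$ term here vanishes at $t=0$, so Lemma 2 gives
$$\|\rho_\varepsilon(\phi+w)-\rho_\varepsilon(\phi+\tilde w)\|_Y\le C\eta\|w-\tilde w\|_E.\tag{4.4}$$

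Consider the map
$$w\mapsto\mathcal L^{-1}\big(\rho_\varepsilon(\phi+w)-B(w,w)\big).$$
By Lemma 3, it sends $0$ to an element of norm at most $C_1\eta$. By (2.5) and (4.4), its Lipschitz constant on the ball of radius $2C_1\eta$ is $O(\eta)$. For small $\varepsilon$ it therefore has a fixed point $w$ in that ball. The function $\psi^\varepsilon=\phi+w$ solves (1.1), satisfies (1.5), and has $1+k\psi^\varepsilon_t\ge\alpha_0/2$.

This solution also satisfies the higher boundary conditions. Differentiating (1.4) shows that, on finite intervals, $L_\varepsilon\psi^\varepsilon\in H^1H\cap L^2V_2$. Hence $(b+\kappa\varepsilon)A\psi^\varepsilon_t+c^2A\psi^\varepsilon$ is continuous with values in $V_1$. Since $\psi_0\in V_3$, the function $\psi^\varepsilon$ is $C^1$ with values in $V_3$.

### Proof of (1.6)

Keep the fixed point $w$ and set $\mathcal L'=\mathcal L+B(w,\cdot)$, so that $\mathcal L'w=\rho_\varepsilon(\psi^\varepsilon)$. By (2.5) and (1.5), for small $\varepsilon$ the operator $\mathcal L'$ is an isomorphism satisfying (3.1) uniformly in $\varepsilon$.

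We have the interpolation inequality $\|v\|_{E_r}\le\|v\|_{E_0}^{1-r/2}\|v\|_E^{r/2}$. Hence, if $f\in\mathring Y$ and $f=\Pi^\lambda f$,
$$\|(\mathcal L')^{-1}f\|_{E_r}\le C\lambda^{r/2-1}\|f\|_Y.$$
With $n=B_2(\psi^\varepsilon,\psi^\varepsilon)$, Lemma 2(a) gives the following decomposition in $\mathring Y$:
$$\rho_\varepsilon(\psi^\varepsilon)=f_*+\sum_{j<J}\Pi_jR_\varepsilon n+\Pi^{\lambda_J}R_\varepsilon n,\qquad\|f_*\|_Y\le C\varepsilon.$$
By (2.12) and (4.3),
$$\|w\|_{E_r}\le C\Big(\varepsilon+\varepsilon\sum_{j<J}\lambda_j^{r/2-1/4}+\varepsilon^{5/4-r/2}\Big).$$
The sum is bounded if $r<\frac12$, and it is $O(\varepsilon^{1/4-r/2})$ if $r>\frac12$. This proves (1.6).

### Uniqueness

Let $\tilde\psi$ be another solution. Put
$$v=\tilde\psi-\psi^\varepsilon,\qquad u=v_t,\qquad\bar\psi=\tfrac12(\tilde\psi+\psi^\varepsilon).$$
Suppose $v\not\equiv0$, and let $t_0<T$ be maximal with $v=0$ on $[0,t_0]$. Both solutions are $C^1$ with values in $V_2$, and $v(t_0)=u(t_0)=0$. On a short interval $I=(t_0,t_0+\tau)$ we therefore have
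$$\alpha:=1+k\bar\psi_t\ge\alpha_0/4,\qquad|\bar\psi|_2+|\bar\psi_t|_2\le\|\phi\|_E+2.$$

Subtract the two equations (4.1), and apply (2.10) to $\bar\psi_tu$. This gives
$$\alpha u_t+(b+\kappa\varepsilon)Au=k\varepsilon(1-R_\varepsilon)A(\bar\psi_tu)-c^2Av-k\bar\psi_{tt}u-2(1-R_\varepsilon)B_2(\bar\psi,v).$$
Let $X=\|u\|_{L^\infty(I;V_1)}+\|u\|_{L^2(I;V_2)}$. Test with $Au/\alpha$, and use (2.2) and (2.8), noting that the arguments of $R_\varepsilon$ vanish before $t_0$. We obtain
$$X\le C\big(\varepsilon+\tau+\|\bar\psi_{tt}\|_{L^2(I;V_2)}+\tau^{1/4}\big)X,$$
with $C$ independent of $\tilde\psi$, $\tau$ and $\varepsilon$. Choose $\varepsilon_0$ with $C\varepsilon_0\le\frac12$, and then take $\tau$ small. It follows that $X=0$, contradicting the maximality of $t_0$. ∎

## 5. Proof of Theorem 2

In this section $T<\infty$ and $w=w^\varepsilon$.

### Part (a)

By (2.5), (3.1) and density, $\mathcal L$ extends to an isomorphism from $\mathring E_0$ onto $\mathring Y_0$. Define
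$$D=Q(\phi)-\kappa\phi_t,\qquad\chi=\mathcal L^{-1}A\big(D-D(0)\big).$$
The function $\varepsilon^{-1}A^{-1}\rho_\varepsilon(\psi^\varepsilon)-(D-D(0))$ vanishes at $t=0$. Its time derivative is
$$N(\psi^\varepsilon)-N(\phi)-R_\varepsilon N(\psi^\varepsilon)-\kappa w_{tt}-\kappa\varepsilon e^{-\varepsilon tA}A\psi_1.$$
This is $O(\eta)$ in $L^2H$, by (1.5), (2.5) and Lemma 2. Moreover, by (2.5) and Theorem 1,
$$\|B(w,w)\|_{Y_0}\le C\|w\|_E\|w\|_{E_0}\le C\eta\varepsilon.$$
So (4.2) gives $\|\mathcal L(w-\varepsilon\chi)\|_{Y_0}\le C\varepsilon\eta$, which proves the expansion.

Suppose now that $\chi=0$. Then $D$ is constant in time, so $N(\phi)=\kappa\phi_{tt}$ and
$$(1+\kappa)\phi_{tt}+bA\phi_t+c^2A\phi=0.\tag{5.1}$$
Expand $\phi$ in eigenfunctions. All characteristic roots of (5.1) have negative real part. For large eigenvalues they are real, and they tend to $-c^2/b$ and $-\infty$ respectively. Hence $\phi$ extends to a solution of (5.1) that is real analytic on $(0,\infty)$ with values in $V_2$, and $\phi,\phi_t\to0$ in $V_2$ as $t\to\infty$.

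It follows that $D$ is analytic with values in $W$, is constant on $(0,T)$, and tends to $0$. So $D\equiv0$.

If $\ell=0$, this forces $\phi_t(t,x)\in\{0,2\kappa/k\}$. By continuity and decay, $\phi_t=0$ and then $\phi=0$.

If $\ell>0$, the trace of $D$ on $\Gamma$ is $\ell(\partial_\nu\phi)^2$, so $\partial_\nu\phi=0$. Integrating (5.1) over $\Omega$ shows that $\int_\Omega\phi_t$ is constant, and hence zero by decay. Then $\int_\Omega Q(\phi)=\int_\Omega D=0$, so again $\phi=0$. ∎

### The boundary layer of $R_\varepsilon$

The kernel of $P$ has $L^2(d\xi)$ norm $Cs^{-3/4}$. By Young's inequality, $P:L^2((0,T)\times\Gamma)\to L^2(\Sigma)$ is bounded. It is injective, because
$$\int_0^\infty\xi\,Pg\,d\xi=\int_0^tg\,ds.$$
The Jacobian of the collar coordinates is bounded and equals $1$ on $\Gamma$. Hence, for $U,\tilde U\in L^2(\Sigma)$,
$$\|U^{[\varepsilon]}\|_{L^2H}\le C\varepsilon^{1/4}\|U\|_{L^2(\Sigma)},\qquad\varepsilon^{-1/2}(U^{[\varepsilon]},\tilde U^{[\varepsilon]})_{L^2H}\to(U,\tilde U)_{L^2(\Sigma)}.\tag{5.2}$$

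**Lemma 4.** For $n\in L^2W$,
$$\|R_\varepsilon n\|_{L^2H}\le C\varepsilon^{1/4}\|n\|_{L^2W},\qquad\big\|R_\varepsilon n-(P(n|_\Gamma))^{[\varepsilon]}\big\|_{L^2H}=o(\varepsilon^{1/4}).$$

*Proof.* On $L^2H$, the operator $R_\varepsilon\Pi_j$ has norm at most $4T\varepsilon\lambda_j$, and $R_\varepsilon\Pi^{\lambda_J}$ has norm at most $1$. Lemma 1 and summation over $j<J$ give the first estimate.

By this estimate, (2.7) and (5.2), it suffices to prove the second assertion on a set with dense span. Take $n=\theta(t)v(x)$ with $\theta\in C_c^\infty(0,T)$ and $v\in C^\infty(\overline\Omega)$. The half-line heat solution $\vartheta=P\theta$ is smooth on $[0,T]\times[0,\infty)$. It decays rapidly in $\xi$, together with its derivatives.

Choose $\varrho\in C^2(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\Gamma)$ in the collar. Put
$$u(t,x)=v(x)\,\vartheta\big(t,\varrho(x)/\sqrt\varepsilon\big).$$
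Then $u=n$ on $\Gamma$, $u(0)=0$, and $u-(P(n|_\Gamma))^{[\varepsilon]}=O(\sqrt\varepsilon)$ uniformly. Also, uniformly,
$$u_t-\varepsilon\Delta u=v(1-|\nabla\varrho|^2)\vartheta_{\xi\xi}-\sqrt\varepsilon\,(2\nabla v\cdot\nabla\varrho+v\Delta\varrho)\vartheta_\xi-\varepsilon\vartheta\Delta v=O(\sqrt\varepsilon),$$
since $|\nabla\varrho|=1$ in the collar.

By (2.9), $R_\varepsilon n-u=(n-u)-S_\varepsilon n_t$. This function has zero initial and boundary values. Applying $\partial_t-\varepsilon\Delta$ to it gives
$$-\varepsilon\Delta n-(u_t-\varepsilon\Delta u)=O(\sqrt\varepsilon).$$
Since the heat semigroup is contractive, $\|R_\varepsilon n-u\|_{L^2H}=O(\sqrt\varepsilon)$. ∎

### Part (b)

Let $n=B_2(\phi,\phi)\in H^1W$. Its trace is $\ell\,\partial_t(\partial_\nu\phi)^2$, and $n(0)\in V_1$ by (4.3). Put
$$m=K\big(n-n(0)\big),\qquad z=\varepsilon S_\varepsilon m.$$
Then $m\in H^2W$, $m(0)=m_t(0)=0$ and $m|_\Gamma=h$. Hence $\partial_t^jz=\varepsilon S_\varepsilon\partial_t^jm$ for $j\le2$. It follows that $z\in\mathring E$ and
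$$\partial_t^jAz=R_\varepsilon\partial_t^jm\quad(j\le2),\qquad(b\partial_t+c^2)Az=R_\varepsilon\big(n-n(0)\big).\tag{5.3}$$

By (2.8) and Lemma 4, $\|z\|_{H^3H}\le C\varepsilon$ and $\|z\|_{H^2V_2}\le C\varepsilon^{1/4}$. Hölder's inequality and (2.1) then give
$$\|B(\phi,z)\|_Y\le C\big(\|z\|_{H^3H}+\|z\|_{H^2L^\infty}+\|\nabla z\|_{H^2L^3}\big)\le C\varepsilon^{7/16}.$$
From (4.2) and (5.3),
$$\begin{aligned}\mathcal L(w-z)={}&\big[\rho_\varepsilon(\psi^\varepsilon)-\rho_\varepsilon(\phi)-B(w,w)\big]+\big[\rho_\varepsilon(\phi)-R_\varepsilon n\big]\\&+(1-e^{-\varepsilon tA})n(0)-z_{tt}-2B(\phi,z).\end{aligned}$$

We estimate the terms in $Y$. The first bracket is $O(\eta^2)$, by (4.4) and (2.5). The second is $O(\varepsilon)$, by Lemma 2(a). The third term is $O(\varepsilon^{1/2})$, by (2.11). The term $z_{tt}$ is $O(\varepsilon)$. Lemma 3 therefore gives
$$\|w-z\|_E\le C\varepsilon^{7/16}=o(\varepsilon^{1/4}).$$
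Part (b) now follows from (5.3), Lemma 4 applied to $\partial_t^jm$, and (5.2). ∎

### Part (c)

For $r\le\frac12$ the claim follows from (a).

For $r>\frac12$, we first show that $h\ne0$. For almost every $y\in\Gamma$, the function $t\mapsto\partial_\nu\phi(t,y)$ is continuous. If $h=0$, its square is constant, so the function itself is constant. This contradicts the hypothesis.

Thus $Ph\neq0$. By density, we can choose $U=\theta(t)v(y)\sigma(\xi)$ with
$$\theta\in C_c^\infty(0,T),\qquad v\in C^2(\Gamma),\qquad\sigma\in C_c^\infty(0,\infty),\qquad(Ph,U)_{L^2(\Sigma)}=1.$$
For small $\varepsilon$, the function $U^{[\varepsilon]}$ belongs to $L^2V_2$. Its norm is $O(\varepsilon^{1/4})$ in $L^2H$ and $O(\varepsilon^{-3/4})$ in $L^2V_2$. By interpolation, it is $O(\varepsilon^{r/2-3/4})$ in $L^2V_{2-r}$. By (b) and (5.2),
$$\varepsilon^{1/2}(1+o(1))=(Aw,U^{[\varepsilon]})_{L^2H}\le C\varepsilon^{r/2-3/4}\|w\|_{L^2V_r}.$$
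This is the required lower bound. ∎

## 6. Proof of Theorem 3

Repeat the derivation of (4.1), with $L_\varepsilon-\gamma A$ in place of $L_\varepsilon$ and $N(\psi)+\gamma A\psi$ in place of $N(\psi)$. The modified problem is equivalent to
$$\Phi(\psi):=L_0\psi+N(\psi)-F_0=\rho_\varepsilon(\psi)+R_\varepsilon(\gamma A\psi-F_0).\tag{6.1}$$
For $\psi=\phi+w$ with $w\in\mathring E$, we have $\Phi(\psi)=\mathcal L_\phi w+B(w,w)\in\mathring Y$.

The definition of $\Phi$ is an ordinary differential equation for $A\psi$. Solving it gives
$$A\psi=K\Phi(\psi)+G(\psi),\qquad G(\psi)=e^{-c^2t/b}A\psi_0+K\big(F_0-N(\psi)-\psi_{tt}\big).$$
So (6.1) is equivalent to
$$(1-\gamma R_\varepsilon K)\Phi(\psi)=R_\varepsilon B_1(\psi,\psi)+R_\varepsilon n(\psi)+\kappa\varepsilon\big(e^{-\varepsilon tA}A\psi_1-A\psi_t\big),\tag{6.2}$$
where $n(\psi)=B_2(\psi,\psi)-F_0+\gamma G(\psi)$.

The map $w\mapsto n(\phi+w)$ is bounded and Lipschitz from the unit ball of $\mathring E$ into $H^1W$. This follows from (2.6), the algebra property of $V_2$, and the boundedness of $K:L^2W\to H^1W$. The initial value
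$$n(\psi)(0)=-(1+k\psi_1)\psi_2-bA\psi_1-(c^2-\gamma)A\psi_0$$
lies in $V_1$ and does not depend on $w$.

Apply Lemma 2, taking $q=\int_0^tn\,ds$ in part (b). On the unit ball, the right side of (6.2) lies in $\mathring Y$, and its norm and Lipschitz constant are $O(\varepsilon^{1/4})$.

Equip $\mathring Y$ with the equivalent norm $\|f_t\|_{L^2H}$. On this space $R_\varepsilon K$ commutes with $\partial_t$. By (2.8) and Young's inequality, its norm is at most $c^{-2}$. Since $|\gamma|<c^2$, the operator $1-\gamma R_\varepsilon K$ has a uniformly bounded inverse.

Thus (6.2) has the form (4.2), with a right side whose norm and Lipschitz constant are $O(\varepsilon^{1/4})$. The contraction argument of Section 4 gives a solution with $\|w\|_E\le C\varepsilon^{1/4}$.

In the uniqueness argument, the only additional term is $\gamma R_\varepsilon Av$. Its norm in $L^2(I;H)$ is at most $|\gamma|\tau X$, so that argument applies unchanged. ∎
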